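\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title[A Ramsey theorem for loops and the Hilbert cube]{A Gowers-type Ramsey theorem for loops and dynamics of the homeomorphism group of the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We prove a Ramsey theorem for sequences of loops in a topological group, with one operation for each null-homotopic loop. We deduce that the homeomorphisms of the suspension of the Hilbert cube that preserve the order of levels form an extremely amenable group, which answers a question of Uspenskij.
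\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{U1}, Uspenskij used maximal chains of closed sets to show that the Hilbert cube $Q$ is not the universal minimal flow of its homeomorphism group $H(Q)$. In 2007, looking for a better candidate, he presented the Hilbert cube as the suspension $\Sigma Q$, took the chain that sweeps it from one pole to the other, and asked whether the stabilizer of this chain is extremely amenable \cite[Question 1.4]{U2}. Recall that a topological group is \emph{extremely amenable} when it has a fixed point in each non-empty compact Hausdorff space on which it acts continuously.

The purpose of this article is to answer this question affirmatively (Theorem \ref{cube}). We also identify the universal minimal flow of the corresponding stabilizer for the suspension of an arbitrary compact space (Theorem \ref{susp}). Both results come from a new Ramsey theorem for loops in a topological group (Theorem \ref{ramsey}).

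Pestov \cite{P} derived from the classical Ramsey theorem that the group of increasing homeomorphisms of the interval is extremely amenable; this is the case of the suspension of a point. Glasner and Weiss \cite{GW} showed that the maximal chains of closed subsets of the Cantor set form the universal minimal flow of its homeomorphism group. Dualizing the correspondence of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, Barto\v{s}ov\'a and Kwiatkowska \cite{BK} obtained an extremely amenable group of order-preserving homeomorphisms of the Lelek fan, and Iyer \cite{I} later applied the dual correspondence to the universal Knaster continuum. In higher dimensions, Gutman \cite{Gu} proved that the maximal chains of subcontinua of $Q$ form a minimal $H(Q)$-flow. This flow is not universal: Gutman, Tsankov and Zucker \cite{GTZ} showed that the universal minimal flow of $H(X)$ is non-metrizable when $X$ is $Q$ or a closed manifold of dimension at least three, and Basso, Codenotti and Vaccaro \cite{BCV} extended this to surfaces and other Peano continua. These theorems do not decide Uspenskij's question, which to our knowledge has remained open.

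Following \cite{BK}, we approach extreme amenability through a Gowers-type Ramsey theorem, and the two arguments have a similar outline. One passes to a dense subgroup, removes the dependence on parametrization by the classical Ramsey theorem, and is left with a statement about sequences of blocks to which many operations are applied at once. In \cite{BK}, these are variants of Gowers' tetris operation \cite{G}. Here they are translations of loops by elements of a group. In place of the induction on pyramids in \cite{BK}, which goes back to Tyros \cite{T}, we use a minimal idempotent ultrafilter, in the tradition of Furstenberg and Katznelson \cite{FK}. The comparison of ultrafilters through neighbourhoods of their members is borrowed from \cite{G}, and the argument that keeps errors from accumulating is a standard one from universal algebra, originating with Mal'cev \cite{M}.

\section{Discussion of results}

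\subsection{Dynamics of the homeomorphism group of a suspension}

All groups and compact spaces are Hausdorff. A \emph{$G$-flow} is a non-empty compact space with a continuous action of a topological group $G$, and it is \emph{minimal} if all its orbits are dense. We write $M(G)$ for the \emph{universal minimal flow}, the minimal $G$-flow that maps continuously and equivariantly onto every minimal $G$-flow. For a topological group $K$, we let $K_0$ be the path component of the identity; it is a normal subgroup.

Let $X$ be a non-empty compact space and let $H(X)$ be its homeomorphism group with the compact-open topology. The \emph{suspension} $\Sigma X$ is obtained from $X\times[0,1]$ by collapsing $X\times\{0\}$ and $X\times\{1\}$ to two points, the \emph{poles}. We write $[x,t]$ for the image of $(x,t)$ and set $q([x,t])=t$. The fibres of $q$ are called \emph{levels}. The \emph{standard chain} and its stabilizer are
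\[
\mathcal{C}=\{q^{-1}([0,t]):0\leq t\leq 1\},\qquad
G_X=\{h\in H(\Sigma X):h\mathcal{C}=\mathcal{C}\}.
\]
Thus $G_X$ consists of the homeomorphisms that are automorphisms of the preorder $q(z)\leq q(z')$. By Keller's theorem (see \cite{vM}), $\Sigma Q$ is homeomorphic to $Q$.

\begin{question}[Uspenskij, \cite{U2}]\label{usp}
Is $G_Q$ extremely amenable?
\end{question}

\begin{thm}\label{cube}
The group $G_Q$ is extremely amenable. Moreover, it is a maximal extremely amenable subgroup of $H(\Sigma Q)$, and it is the stabilizer of a point of $M(H(\Sigma Q))$.
\end{thm}

The group $G_Q$ contains a copy of $H(Q)$. It is an extension of Pestov's group by the normal subgroup of homeomorphisms that map each level to itself. That subgroup acts transitively on the middle level, so it is not extremely amenable, and Theorem \ref{cube} cannot be obtained by treating the two factors separately.

For an arbitrary compact space, only isotopy classes of homeomorphisms contribute to the minimal flows.

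\begin{thm}\label{susp}
For every non-empty compact space $X$, there is a continuous homomorphism from $G_X$ onto $\Lambda_X=H(X)/\overline{H(X)_0}$ through which every minimal $G_X$-flow factors, and $M(G_X)\cong M(\Lambda_X)$. In particular, $G_X$ is extremely amenable if and only if $\Lambda_X$ is.
\end{thm}

Both theorems will follow from one about loop groups. Let $A$ be the group of increasing homeomorphisms of $[0,1]$. For a topological group $K$, let $\Omega_0K$ be the group of continuous $f:[0,1]\to K$ with $f(0)=f(1)=1$ that are homotopic, relative to the endpoints, to the constant loop $\one$. Multiplication in $\Omega_0K$ is pointwise, and both groups carry the topology of uniform convergence. We form the topological group
\[
E(K)=\Omega_0K\rtimes A,\qquad afa^{-1}=f\circ a^{-1}.
\]

\begin{thm}\label{loops}
For every topological group $K$, the group $E(K)$ is extremely amenable.
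\end{thm}

No amenability or compactness of $K$ is assumed. The restriction to null-homotopic loops is necessary: if $K$ is the circle $\T=\R/\mathbb{Z}$ and all loops are allowed, the degree maps the semidirect product continuously onto $\mathbb{Z}$.

We record three more consequences. The subscript $+$ indicates that orientation is preserved.

\begin{cor}\label{more}
\begin{enumerate}
\item For $n\geq 2$, the stabilizer in $H_+(S^n)$ of the standard chain of $S^n=\Sigma S^{n-1}$ is extremely amenable.
\item For $n\geq1$, the group of homeomorphisms of $\R^n$ that preserve the lexicographic order is extremely amenable in the compact-open topology.
\item If $K$ is a simply connected compact group, then the universal minimal flow of $C(\T,K)\rtimes H_+(\T)$ is $\T\times K$.
\end{enumerate}
\end{cor}

The case $n=1$ of (2) and the case of trivial $K$ in (3) are due to Pestov \cite{P}.

\subsection{A Ramsey theorem for loops with multiple operations}\label{resultsRamsey}

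Fix a topological group $K$. A \emph{walk} of length $\ell>0$ is a continuous map $v:[0,\ell]\to K$ with $v(0)=1$. For walks $v,w$ of lengths $\ell,\ell'$, we define a walk of length $\ell+\ell'$ by
\[
(v*w)(t)=
\begin{cases}
v(t) &\text{if } t\leq \ell,\\
v(\ell)\,w(t-\ell) &\text{if } t\geq \ell.
\end{cases}
\]
This makes the set $S$ of all walks a semigroup. A \emph{block} is a walk that ends at $1$ and is null-homotopic relative to its endpoints. The blocks form a subsemigroup $W$ of $S$, on which $*$ is ordinary concatenation.

Let $U$ be a neighbourhood of $1$ in $K$. A block $v$ is \emph{$U$-close} to a block $v'$ if they have the same length and $v(t)\in Uv'(t)$ for every $t$. For tuples of blocks, closeness is understood coordinatewise.

Fix $d\geq1$. We split each $f\in\Omega_0K$ into walks $f_1,\ldots,f_d$ of length one,
\[
f_i(t)=f\left(\tfrac{i-1}{d}\right)^{-1}f\left(\tfrac{i-1+t}{d}\right),
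\]
and define an operation $T_f$ on sequences $B=(b_0,\ldots,b_d)\in S^{d+1}$ by
\[
T_f(B)=b_0*f_1*b_1*f_2*\cdots*f_d*b_d.
\]
When the $b_i$ are blocks, $T_f(B)$ travels along $f$ and interrupts the journey at each point $f(i/d)$ to run through the translated loop $f(i/d)\,b_i$.

A \emph{cut} of $T_f(B)$ is a tuple
\[
(y_0*f_1*x_1,\ y_1*f_2*x_2,\ \ldots,\ y_{d-1}*f_d*x_d),
\]
where $y_0=b_0$, $x_d=b_d$, and $x_i,y_i$ are walks with $x_i*y_i=b_i$ for $0<i<d$. In other words, we divide $T_f(B)$ into $d$ consecutive pieces, placing the $i$-th point of division inside $b_i$.

By a \emph{colouring} of a set we mean a map from it to a finite set.

\begin{thm}\label{ramsey}
Let $d\geq1$, let $U$ be a neighbourhood of $1$ in $K$, and let $F\subset\Omega_0K$ be finite. For every colouring of $W^d$, there are $B\in W^{d+1}$ and a colour $j$ such that, for every $f\in F$, some cut of $T_f(B)$ belongs to $W^d$ and is $U$-close to a tuple of colour $j$.
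\end{thm}

The loops in $F$ may be arbitrarily large compared with $U$. In the application, each $b_i$ will be traversed during a very short time, so that moving a point of division inside $b_i$ amounts to a reparametrization close to the identity.

We derive Theorem \ref{loops} from Theorem \ref{ramsey} in Sections \ref{criterion} and \ref{sectionloops}, prove Theorem \ref{ramsey} in Section \ref{mainRamsey}, and turn to homeomorphism groups in Section \ref{dynamics}.

\section{Preliminaries}\label{preli}

\subsection{Flows}

We will use the following theorem.

\begin{thm}[Pestov, \cite{P}]\label{pestov}
The group $A$ is extremely amenable.
\end{thm}

\begin{rem}\label{standard}
If an extremely amenable group admits a continuous homomorphism to $G$ with dense image, then $G$ is extremely amenable, because stabilizers of points are closed. If $N$ is a normal subgroup of $G$, then the $N$-fixed points of a $G$-flow form a closed $G$-invariant set. Hence an extremely amenable normal subgroup acts trivially on every minimal flow.
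\end{rem}

\subsection{Walks}

Write $[v]$ for the homotopy class, relative to the endpoints, of a walk $v$ rescaled to $[0,1]$. Let $\Gamma$ be the set of these classes.

\begin{lemma}\label{gamma}
The formula $[v][w]=[v*w]$ makes $\Gamma$ a group, and $W=\{v\in S:[v]=1\}$. For every $f\in\Omega_0K$, the operation $T_f$ maps $W^{d+1}$ to $W$.
\end{lemma}

\begin{proof}
Left translation and concatenation respect homotopy, so the product is well defined. The class of the constant walks is a neutral element, and it consists exactly of the blocks. If $v$ has length $\ell$ and $\check v(t)=v(\ell)^{-1}v(\ell-t)$, then $v*\check v$ runs along $v$ and back, so $[v][\check v]=1$. A monoid in which every element has a right inverse is a group. Finally, for $B\in W^{d+1}$ we have $[T_f(B)]=[f_1]\cdots[f_d]=[f]=1$.
\end{proof}

\subsection{Ultrafilters}

We regard $S$ as a discrete semigroup and denote by $\beta S$ the set of ultrafilters on $S$. Each walk is identified with its principal ultrafilter, and $\beta W$ with the set of $p\in\beta S$ such that $W\in p$.

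For $p\in\beta S$, we write $(\forall^p v)\,\varphi(v)$ if $\{v:\varphi(v)\}\in p$. These quantifiers are monotone and commute with finite conjunctions and disjunctions. The operation $*$ extends to an associative operation on $\beta S$ by the rule
\begin{equation}\label{rule}
(\forall^{p*p'}v)\,\varphi(v)\iff(\forall^{p}x)(\forall^{p'}y)\,\varphi(x*y).
\end{equation}
With this operation, $\beta W$ is a compact right-topological semigroup. Every such semigroup has a minimal idempotent \cite[Section 2.2]{HS}, which gives the following.

\begin{thm}\label{idempotent}
There is $e\in\beta W$ such that $e*e=e$ and $e*\beta W*e$ is a group with neutral element $e$.
\end{thm}

\section{A Ramsey criterion for semidirect products}\label{criterion}

In this section, we adapt the usual Ramsey criterion for extreme amenability so that parametrizations may be disregarded. Theorem \ref{pestov} does here the work that size-determined colourings do in \cite{BK}.

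\begin{prop}\label{crit}
Let $G=N\rtimes A$ be a topological semidirect product. Suppose that for every neighbourhood $V$ of the identity in $G$, every finite $F\subset N$ and every colouring of $N$, there are $g\in N$ and a colour class $Z\subset N$ such that
\[
Fg\subset VZA.
\]
Then $G$ is extremely amenable.
\end{prop}

\begin{proof}
Let $Y$ be a $G$-flow and let $y_0\in Y$ be fixed by $A$. Take a continuous pseudometric $\rho$ on $Y$, a number $\varepsilon>0$, and a finite $F\subset N$ containing the identity. By compactness, there is a neighbourhood $V$ of the identity such that $\rho(hy,y)<\varepsilon$ for all $h\in V$ and $y\in Y$. Partition $Y$ into finitely many sets of $\rho$-diameter at most $\varepsilon$, and colour $z\in N$ by the set that contains $zy_0$.

Let $g$ and $Z$ be given by the hypothesis. For each $f\in F$, write $fg=hza$ with $h\in V$, $z\in Z$ and $a\in A$. Then $fgy_0=hzy_0$ lies within $\varepsilon$ of $zy_0$. As $Zy_0$ has diameter at most $\varepsilon$, the set $Fgy_0$ has diameter at most $3\varepsilon$. Therefore $gy_0$ belongs to the closed set
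\[
\{y\in Y:\rho(fy,y)\leq3\varepsilon\text{ for all }f\in F\}.
\]
As $\rho,\varepsilon$ and $F$ vary, these non-empty closed sets form a downward directed family. Their intersection is the set of $N$-fixed points, which is thus non-empty. It is an $A$-flow by Remark \ref{standard}, and an $A$-fixed point in it is fixed by $G$.
\end{proof}

\section{$E(K)$ is extremely amenable}\label{sectionloops}

We now verify the hypothesis of Proposition \ref{crit} for $E(K)$, taking Theorem \ref{ramsey} for granted until the next section.

For $\bar v=(v_1,\ldots,v_d)\in W^d$, let $\langle\bar v\rangle\in\Omega_0K$ be the loop whose restriction to $[\frac{i-1}{d},\frac id]$ is $v_i$, rescaled linearly.

\begin{proof}[Proof of Theorem \ref{loops}]
Let $V$ be a neighbourhood of the identity in $E(K)$, let $F\subset\Omega_0K$ be finite, and let $c$ be a colouring of $\Omega_0K$. Choose a neighbourhood $U$ of $1$ in $K$, and then a large $d$, so that
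\begin{enumerate}
\item[(a)] $uau'\in V$ whenever $u,u'\in\Omega_0K$ take values in $U$ and $a\in A$ satisfies $|a(t)-t|\leq2/d$ for all $t$;
\item[(b)] $f(t)f(s)^{-1}\in U$ whenever $f\in F$ and $|s-t|\leq1/d$.
\end{enumerate}
Apply Theorem \ref{ramsey} to the colouring $\bar v\mapsto c(\langle\bar v\rangle)$ to obtain $B=(b_0,\ldots,b_d)$ and a colour $j$.

Divide $[0,1]$ into $2d+1$ closed intervals of equal length, listed from left to right as $J_0,I_1,J_1,\ldots,I_d,J_d$. Then
\[
\tfrac id\in J_i=\left[\tfrac{2i}{2d+1},\tfrac{2i+1}{2d+1}\right]
\quad\text{and}\quad I_i\subset\left[\tfrac{i-1}{d},\tfrac id\right].
\]
Let $g\in\Omega_0K$ be equal to $b_i$, rescaled linearly, on each $J_i$, and equal to $1$ on each $I_i$. Let $\theta:[0,1]\to[0,1]$ take the constant value $i/d$ on $J_i$ and map $I_i$ linearly and increasingly onto $[\frac{i-1}{d},\frac id]$. Note that $\theta$ is continuous and $|\theta(t)-t|\leq1/d$.

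Fix $f\in F$. By (b), the loop $u=f\cdot(f\circ\theta)^{-1}\in\Omega_0K$ takes values in $U$. Let $\ell$ be the length of $T_f(B)$, and let $\tau:[0,1]\to[0,\ell]$ be the increasing homeomorphism that maps $J_i$ linearly onto the interval occupied by $b_i$, and $I_i$ linearly onto the interval occupied by $f_i$. Then
\[
(f\circ\theta)\cdot g=T_f(B)\circ\tau.
\]
Indeed, on $J_i$ both sides run through $f(i/d)\,b_i$, and on $I_i$ both are equal to $f\circ\theta$.

Take a cut $\bar v\in W^d$ of $T_f(B)$ that is $U$-close to some $\bar v'\in W^d$ with $c(\langle\bar v'\rangle)=j$. The loop $u'=\langle\bar v\rangle\langle\bar v'\rangle^{-1}\in\Omega_0K$ takes values in $U$. Since $T_f(B)=v_1*\cdots*v_d$ and each $v_i$ ends at $1$, we have
\[
\langle\bar v\rangle=T_f(B)\circ\tau',
\]
where the increasing homeomorphism $\tau'$ maps $[\frac{i-1}{d},\frac id]$ linearly onto the interval occupied by $v_i$.

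Put $a=\tau^{-1}\circ\tau'\in A$. By the definition of a cut, $a(i/d)\in J_i$ for $i=0,\ldots,d$. Hence $|a(i/d)-i/d|\leq1/d$, and monotonicity gives $|a(t)-t|\leq2/d$ for all $t$. Moreover, $(f\circ\theta)\cdot g=\langle\bar v\rangle\circ a^{-1}$. Computing in $E(K)$, we get
\[
fg=u\,(f\circ\theta)\,g=u\,a\,\langle\bar v\rangle\,a^{-1}=(uau')\,\langle\bar v'\rangle\,a^{-1}.
\]
By (a), this belongs to $Vc^{-1}(j)A$. As $g$ and $j$ do not depend on $f$, Proposition \ref{crit} applies.
\end{proof}

\section{The Ramsey theorem for loops}\label{mainRamsey}

In this section, we prove Theorem \ref{ramsey}. Fix $d$ and $U$, and let $e$ be as in Theorem \ref{idempotent}. The proof has two parts. By choosing the points of division, we move the whole effect of $T_f$ into the last piece of the cut. We also show that the effect on the last piece is invisible at the scale $U$.

For the first part, we need to invert ultrafilters that do not concentrate on blocks. For $\gamma\in\Gamma$, let $S_\gamma=\{v\in S:[v]=\gamma\}$, and put
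\[
\G=\{p\in\beta S: e*p=p=p*e\text{ and }S_\gamma\in p\text{ for some }\gamma\in\Gamma\}.
\]
Let $\G_1=\G\cap\beta W$. This is the group $e*\beta W*e$.

\begin{lemma}\label{group}
The set $\G$ is a group with neutral element $e$, and $e*s*e\in\G$ for every $s\in S$.
\end{lemma}

\begin{proof}
If $S_\gamma\in p$ and $S_{\gamma'}\in p'$, then $S_{\gamma\gamma'}\in p*p'$ by \eqref{rule}. So $\G$ is a monoid with neutral element $e$, and it contains each $e*s*e$. Let $p\in\G$ with $S_\gamma\in p$. By Lemma \ref{gamma}, there is a walk $s$ with $[s]=\gamma^{-1}$. Then $p*(e*s*e)$ belongs to the group $\G_1$, so $p$ has a right inverse in $\G$. Since $p$ was arbitrary, $\G$ is a group.
\end{proof}

For the second part, we transfer closeness to ultrafilters. For $Z\subset W$, let $Z^U$ be the set of blocks that are $U$-close to a member of $Z$. For $p,q\in\beta W$, write
\[
p\approx q\iff Z^U\in p\text{ for every }Z\subset W\text{ with }Z\in q.
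\]
This relation is reflexive. Closeness of blocks is in general not transitive, and it is essential that transitivity appears on $\G_1$.

\begin{lemma}\label{transitive}
\begin{enumerate}
\item If $p\approx q$ and $p'\approx q'$, then $p*p'\approx q*q'$.
\item The relation $\approx$ is transitive on $\G_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z\subset W$ belong to $q*q'$. For $x\in W$, put $Z_x=\{y\in W:x*y\in Z\}$. Then $L=\{x\in W:Z_x\in q'\}$ belongs to $q$, so $L^U\in p$. Let $v\in L^U$ be $U$-close to $x\in L$. We have $(Z_x)^U\in p'$. If $w\in(Z_x)^U$ is $U$-close to $y\in Z_x$, then $v*w$ is $U$-close to $x*y\in Z$, because $v$ and $x$ have the same length and both end at $1$. Thus $(\forall^pv)(\forall^{p'}w)\ v*w\in Z^U$, that is, $Z^U\in p*p'$.

(2) Let $p\approx q$ and $q\approx r$ in $\G_1$. Since also $q^{-1}\approx q^{-1}$, part (1) gives
\[
p=p*q^{-1}*q\ \approx\ q*q^{-1}*r=r.\qedhere
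\]
\end{proof}

To each $f\in\Omega_0K$, we associate the ultrafilter
\[
\kappa_f=e*f_1*e*f_2*\cdots*f_d*e.
\]
By \eqref{rule}, for $Z\subset S$ we have
\begin{equation}\label{kappa}
Z\in\kappa_f\iff(\forall^eb_0)\cdots(\forall^eb_d)\ \ T_f(b_0,\ldots,b_d)\in Z.
\end{equation}
In particular, $\kappa_f\in\G_1$ by Lemma \ref{gamma}.

\begin{lemma}\label{homotopy}
For every $f\in\Omega_0K$, we have $\kappa_f\approx\kappa_\one$.
\end{lemma}

\begin{proof}
Suppose first that $f,f'\in\Omega_0K$ satisfy $f(t)\in Uf'(t)$ for all $t$, and let $B\in W^{d+1}$. The blocks $T_f(B)$ and $T_{f'}(B)$ have the same length. At any given time, their values are of the form $f(s)k$ and $f'(s)k$ with the same $s\in[0,1]$ and $k\in K$: on the interval occupied by $f_i$ we have $k=1$, and on the interval occupied by $b_i$ we have $s=i/d$ and $k$ is the current value of $b_i$. So $T_f(B)$ is $U$-close to $T_{f'}(B)$, and \eqref{kappa} yields $\kappa_f\approx\kappa_{f'}$.

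Now let $f$ be arbitrary. A homotopy from $f$ to $\one$ is uniformly continuous, so it provides $f=f^{(0)},f^{(1)},\ldots,f^{(m)}=\one$ in $\Omega_0K$ with $f^{(n)}(t)\in Uf^{(n+1)}(t)$ for all $t$ and all $n<m$. The lemma follows from the first paragraph and Lemma \ref{transitive}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Let $c$ be a colouring of $W^d$, and let $j$ be the colour for which
\[
(\forall^ev_1)\cdots(\forall^ev_{d-1})(\forall^{\kappa_\one}v_d)\ \ c(v_1,\ldots,v_d)=j.
\]
Let $D$ be the set of tuples in $W^d$ that are $U$-close to a tuple of colour $j$. Fix $f\in F$. Applying Lemma \ref{homotopy} to the innermost quantifier, we obtain
\begin{equation}\label{large}
(\forall^ev_1)\cdots(\forall^ev_{d-1})(\forall^{\kappa_f}v_d)\ \ (v_1,\ldots,v_d)\in D.
\end{equation}

Define $\eta_0=e$ and $\eta_i=\eta_{i-1}*f_i*e$ for $i=1,\ldots,d$. These are elements of the group $\G$ by Lemma \ref{group}, and $\eta_d=\kappa_f$. Let $\xi_i=\eta_i^{-1}$ for $0<i<d$, and let $\xi_d=e$. Since $\xi_i=e*\xi_i$,
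\[
\eta_{i-1}*f_i*\xi_i=\eta_i*\xi_i=
\begin{cases}
e &\text{if } i<d,\\
\kappa_f &\text{if } i=d.
\end{cases}
\]
Using \eqref{rule}, we can therefore split each quantifier in \eqref{large} into two and get
\begin{multline}\label{split}
(\forall^{\eta_0}y_0)(\forall^{\xi_1}x_1)\,(\forall^{\eta_1}y_1)(\forall^{\xi_2}x_2)\cdots(\forall^{\eta_{d-1}}y_{d-1})(\forall^{\xi_d}x_d)\\
(y_0*f_1*x_1,\ \ldots,\ y_{d-1}*f_d*x_d)\in D.
\end{multline}
Let $R_f$ be the set of $B\in S^{d+1}$ such that some cut of $T_f(B)$ belongs to $D$. The condition in the second line of \eqref{split} implies that
\[
(y_0,\ x_1*y_1,\ \ldots,\ x_{d-1}*y_{d-1},\ x_d)\in R_f.
\]
We now pair the quantifiers in the other way. For $0<i<d$, the quantifier over $x_i$ immediately precedes the one over $y_i$, and $\xi_i*\eta_i=e$. Also $\eta_0=\xi_d=e$. So \eqref{rule} gives
\[
(\forall^eb_0)(\forall^eb_1)\cdots(\forall^eb_d)\ \ (b_0,\ldots,b_d)\in R_f.
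\]
These quantifiers no longer depend on $f$. As $F$ is finite and $W\in e$, there is $B\in W^{d+1}\cap\bigcap_{f\in F}R_f$, and such a $B$ satisfies the conclusion.
\end{proof}

\section{Applications to dynamics of $H(\Sigma X)$}\label{dynamics}

We first describe the minimal flows of a group in which the behaviour of paths near $0$ and $1$ is unrestricted, and then identify $G_X$ with such a group.

For a topological group $K$, equip $C((0,1),K)$ with pointwise multiplication and the compact-open topology, and let
\[
P(K)=C((0,1),K)\rtimes A,\qquad afa^{-1}=f\circ a^{-1}.
\]
We regard $K$ as the subgroup of constant maps.

\begin{prop}\label{line}
The subgroup $P(K_0)$ of $P(K)$ is normal and extremely amenable. The map $\lambda(fa)=f(1/2)\overline{K_0}$ is a continuous homomorphism from $P(K)$ onto $K/\overline{K_0}$, and the minimal $P(K)$-flows are exactly the minimal $K/\overline{K_0}$-flows, with $P(K)$ acting through $\lambda$.
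\end{prop}

\begin{proof}
Restriction of loops to $(0,1)$ is a continuous homomorphism $E(K)\to P(K_0)$. To see that its image is dense, take $f\in C((0,1),K_0)$ and $0<\varepsilon<1/2$. Extend the restriction of $f$ to $[\varepsilon,1-\varepsilon]$ by a path from $1$ to $f(\varepsilon)$ on $[0,\varepsilon]$, and on $[1-\varepsilon,1]$ retrace the whole path backwards. The result belongs to $\Omega_0K$ and agrees with $f$ on $[\varepsilon,1-\varepsilon]$. By Theorem \ref{loops} and Remark \ref{standard}, $P(K_0)$ is extremely amenable.

All values of a map $f\in C((0,1),K)$ lie in one coset of $K_0$. Hence $fa\mapsto f(1/2)K_0$ is a homomorphism with kernel $P(K_0)$, and $\lambda$ is a continuous surjective homomorphism.

Let $Y$ be a minimal $P(K)$-flow. By Remark \ref{standard}, $P(K_0)$ acts trivially on $Y$, so $fa$ acts in the same way as the constant $f(1/2)$. The action of $K$ is trivial on $K_0$, and by continuity on $\overline{K_0}$. As the quotient map is open, it induces a continuous action of $K/\overline{K_0}$, and $P(K)$ acts through $\lambda$. Conversely, a minimal $K/\overline{K_0}$-flow is a minimal $P(K)$-flow because $\lambda$ is continuous and onto.
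\end{proof}

\begin{lemma}\label{identify}
For every non-empty compact space $X$, the topological groups $P(H(X))$ and $G_X$ are isomorphic.
\end{lemma}

\begin{proof}
Let $P(H(X))$ act on $\Sigma X$ by fixing the poles and by
\[
fa\cdot[x,t]=[f(a(t))(x),\,a(t)]\qquad(0<t<1).
\]
The action is continuous away from the poles. It is continuous at the poles as well, since $q(fa\cdot z)=a(q(z))$ and the sets $q^{-1}([0,\varepsilon))$ and $q^{-1}((1-\varepsilon,1])$ form neighbourhood bases there. We obtain a continuous injective homomorphism $\iota:P(H(X))\to G_X$.

Each $h\in G_X$ permutes $\mathcal{C}$ and preserves inclusion, so $h(q^{-1}([0,t]))=q^{-1}([0,a_h(t)])$ for an increasing bijection $a_h$ of $[0,1]$. Thus $a_h\in A$ and $q\circ h=a_h\circ q$. For any $x\in X$ we have $a_h(t)=q(h([x,t]))$, so $h\mapsto a_h$ is continuous. The homeomorphism $h\,\iota(a_h)^{-1}$ maps each level onto itself, so for $0<t<1$ it has the form $[x,t]\mapsto[f_h(t)(x),t]$ with $f_h(t)\in H(X)$. The point $f_h(t)(x)$ depends continuously on $(h,t,x)$. By the exponential law for the compact-open topology, $f_h\in C((0,1),H(X))$ and $h\mapsto f_h$ is continuous. Hence $h\mapsto f_ha_h$ is a continuous inverse of $\iota$.
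\end{proof}

\begin{proof}[Proof of Theorem \ref{susp}]
Apply Proposition \ref{line} to $K=H(X)$ and use Lemma \ref{identify}.
\end{proof}

For the Hilbert cube we need two classical facts: $H(Q)$ is path-connected (Wong, \cite{W}), and any two points of $Q$ are interchanged by some homeomorphism (see \cite{vM}). Let $\Phi$ be the $H(\Sigma Q)$-flow of maximal chains of subcontinua of $\Sigma Q$; see \cite{Gu,U2}. It contains $\mathcal{C}$ and the opposite chain $\mathcal{C}'=\{q^{-1}([t,1]):0\leq t\leq1\}$. Both have stabilizer $G_Q$, since a homeomorphism $h$ preserves either of them exactly when $q\circ h=a\circ q$ for some $a\in A$.

\begin{lemma}\label{twochains}
The only points of $\Phi$ fixed by $G_Q$ are $\mathcal{C}$ and $\mathcal{C}'$.
\end{lemma}

\begin{proof}
Let $\mathcal{D}\in\Phi$ be fixed by $G_Q$ and let $L\in\mathcal{D}$. Suppose that $L$ contains $[x,t]$ but not $[x',t]$. Choose $k\in H(Q)$ interchanging $x$ and $x'$, and let $h\in G_Q$ act as $k$ on every level. Then $h(L)\in\mathcal{D}$ contains $[x',t]$ but not $[x,t]$, so it is incomparable with $L$, which is impossible. Thus every member of $\mathcal{D}$ is a union of levels and, being a continuum, is the preimage under $q$ of a closed interval or a point. By maximality, $\mathcal{D}$ contains a singleton, which has to be a pole. So $\mathcal{D}\subset\mathcal{C}$ or $\mathcal{D}\subset\mathcal{C}'$, and maximality gives equality.
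\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Since $H(Q)$ is path-connected, $\Lambda_Q$ is trivial, and $G_Q$ is extremely amenable by Theorem \ref{susp}.

By Lemma \ref{twochains}, a subgroup of $H(\Sigma Q)$ that contains $G_Q$ and fixes a point of $\Phi$ is equal to $G_Q$. This applies to every extremely amenable subgroup containing $G_Q$. It also applies to the stabilizer of a $G_Q$-fixed point of $M(H(\Sigma Q))$, because $M(H(\Sigma Q))$ maps equivariantly to $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{more}]
(1) By the stable homeomorphism theorem, which is classical in dimensions at most three and is due to Kirby \cite{K} and Quinn \cite{Q} in the others, we have $H(S^{n-1})_0=H_+(S^{n-1})$. Under the isomorphism of Lemma \ref{identify}, the group in question is $P(H_+(S^{n-1}))$. It is extremely amenable by Proposition \ref{line}.

(2) Call the group $L_n$. We have $L_1\cong A$, so let $n\geq2$. Each $h\in L_n$ preserves the closure of the lexicographic order, which is the preorder given by the first coordinate. Hence
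\[
h(t,x)=(a(t),\,f(a(t))(x))
\]
with $a\in L_1$ and $f\in C(\R,L_{n-1})$. After we identify $\R$ with $(0,1)$, this formula defines a continuous homomorphism from $P(L_{n-1})$ onto $L_n$. By induction and invariance of domain, $L_{n-1}$ consists of the continuous maps whose $i$-th coordinate depends only on $x_1,\ldots,x_i$ and is an increasing bijection of $\R$ as a function of $x_i$. This set is convex, hence path-connected, and Proposition \ref{line} applies.

(3) The group acts transitively on $\T\times K$ by $fa\cdot(t,k)=(a(t),f(a(t))k)$. Since $K$ is simply connected, the stabilizer of $(0,1)$ is isomorphic to $E(K)$. By Theorem \ref{loops}, it fixes a point $y$ in any given minimal flow $Y$. For $z=(t,k)$, let $g_z$ be the product of the constant map $k$ and the rotation by $t$, so that $g_z\cdot(0,1)=z$. The map $z\mapsto g_zy$ is continuous. It is equivariant because $g_{hz}^{-1}hg_z$ fixes $(0,1)$ for every $h$, and it is onto because $Y$ is minimal.
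\end{proof}

\begin{thebibliography}{BCV}

\bibitem[BK]{BK} D. Barto\v{s}ov\'a and A. Kwiatkowska, \emph{Gowers' Ramsey theorem with multiple operations and dynamics of the homeomorphism group of the Lelek fan}, J. Combin. Theory Ser. A 150 (2017), 108--136; arXiv:1411.5134.

\bibitem[BCV]{BCV} G. Basso, A. Codenotti and A. Vaccaro, \emph{Surfaces and other Peano continua with no generic chain}, Duke Math. J. (2025).

\bibitem[FK]{FK} H. Furstenberg and Y. Katznelson, \emph{Idempotents in compact semigroups and Ramsey theory}, Israel J. Math. 68 (1989), 257--270.

\bibitem[GW]{GW} E. Glasner and B. Weiss, \emph{The universal minimal system for the group of homeomorphisms of the Cantor set}, Fund. Math. 176 (2003), 277--289.

\bibitem[G]{G} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. 13 (1992), 141--151.

\bibitem[Gu]{Gu} Y. Gutman, \emph{Minimal actions of homeomorphism groups}, Fund. Math. 198 (2008), 191--215.

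\bibitem[GTZ]{GTZ} Y. Gutman, T. Tsankov and A. Zucker, \emph{Universal minimal flows of homeomorphism groups of high-dimensional manifolds are not metrizable}, Math. Ann. 379 (2021), 1605--1622.

\bibitem[HS]{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, second edition, De Gruyter, 2012.

\bibitem[I]{I} S. Iyer, \emph{The homeomorphism group of the universal Knaster continuum}, arXiv:2208.02461.

\bibitem[KPT]{KPT} A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'c, \emph{Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem[K]{K} R. C. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969), 575--582.

\bibitem[M]{M} A. I. Mal'cev, \emph{On the general theory of algebraic systems}, Mat. Sb. 35 (1954), 3--20.

\bibitem[vM]{vM} J. van Mill, \emph{Infinite-dimensional topology. Prerequisites and introduction}, North-Holland, 1989.

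\bibitem[P]{P} V. G. Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. 350 (1998), 4149--4165.

\bibitem[Q]{Q} F. Quinn, \emph{Ends of maps. III. Dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

\bibitem[T]{T} K. Tyros, \emph{Primitive recursive bounds for the finite version of Gowers' $c_0$ theorem}, Mathematika 61 (2015), 501--522.

\bibitem[U1]{U1} V. Uspenskij, \emph{On universal minimal compact $G$-spaces}, Topology Proc. 25 (2000), 301--308.

\bibitem[U2]{U2} V. Uspenskij, \emph{On extremely amenable groups of homeomorphisms}, Topology Proc. 33 (2009), 1--12; arXiv:0710.5785.

\bibitem[W]{W} R. Y. T. Wong, \emph{On homeomorphisms of certain infinite dimensional spaces}, Trans. Amer. Math. Soc. 128 (1967), 148--154.

\end{thebibliography}

\end{document}
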